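\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ia}{{\rm(\textit{i})}}
\newcommand{\ii}{{\rm(\textit{ii})}}
\newcommand{\iii}{{\rm(\textit{iii})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lc}{\mathsf{c}}

\begin{document}

\title[Classification of embedded periodic surfaces]
{Classification of embedded periodic surfaces generated by axis-parallel contours in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n\ge3$, all polygons in $\R^n$ with axis-parallel edges
whose Plateau disk extends by Schwarz reflection to an embedded minimal surface.
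Each of them bounds only one minimal disk, and the extension is orientable and $n$-periodic.
Exactly $\lfloor n^2/3\rfloor$ of these polygons are edge loops of the unit cube.
This answers three questions of Grosse-Brauckmann and K\"ursten.
The polygons which do not lie on the edges of a box give exponentially many new embedded surfaces.
\end{abstract}
\maketitle

\section{Introduction}

The oldest triply periodic minimal surfaces, those of Riemann and Schwarz, are assembled from
copies of one minimal disk with polygonal boundary. Adjacent copies differ by the half-turn
about their common edge. In $\R^3$, polygons for which the copies fit together without
self-intersections were studied systematically by Fischer and Koch~\cite{fk}.
Grosse-Brauckmann and K\"ursten~\cite{gk} carried the construction over to~$\R^n$ for edge loops of the cube.
Their main theorems \cite[Thms.~6.1, 6.3]{gk} express embeddedness through the order of a finite group,
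which can be computed for any given loop.
They list the five loops which pass this test for $n=4$, and give three families of examples for all~$n$.
Three problems are left open in \cite[Sects.~8.1, 9, 10]{gk}: whether the embedded surfaces are always
orientable, whether there are further examples for $n>4$, and whether the minimal disks are unique.
\smallskip

We solve these problems for a larger class of polygons, which need not lie on a cube or a box.

\begin{definition}
\ia\ A \emph{contour} is a simple closed polygon $\Gamma\subset\R^n$, $n\ge3$, with edges parallel to the
coordinate axes, such that consecutive edges are perpendicular and all $n$ directions occur.
It is a \emph{Jordan path} if it consists of edges of $[0,1]^n$.\\
\ii\ Let $S$ be the group generated by the half-turns about the edges of~$\Gamma$.
For $x\in\Gamma$ let $S^0_x$ be generated by the half-turns about the one or two edges containing~$x$.\\
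\iii\ Let $f\colon\Delta\to\R^n$ be a continuous map of a compact connected surface which takes
$\partial\Delta$ homeomorphically to~$\Gamma$. Form a surface $M$ from $S\times\Delta$ by identifying
$(g,z)$ with $(gh,z)$ for $z\in\partial\Delta$, $h\in S^0_{f(z)}$, and set $\Phi[g,z]:=gf(z)$.
The \emph{extension} $\Sigma:=\Phi(M)$ is \emph{embedded} if $\Phi$ is injective.
\end{definition}

If $\Gamma$ is a Jordan path and $f$ is an embedding with interior in $(0,1)^n$, we speak of an
\emph{initial surface}. This is the setting of~\cite{gk}, and there our notion of embeddedness agrees with theirs.
Our question is: \emph{Which contours generate embedded surfaces?}
\smallskip

In Sect.~\ref{se:contours} we describe two explicit families, the hexagonal and the octagonal contours.
An octagonal contour comes with a word in three letters $\lo,\la,\lc$.
In Sect.~\ref{se:group} we compute the stabilizers in $S$ from a graph which records the corners of~$\Gamma$.
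This leads to Thm.~\ref{th:admissible}: no contour outside the two families generates an embedded surface.
In particular, the examples of~\cite{gk} are all the examples among Jordan paths.
Their number is $\lfloor n^2/3\rfloor$, and they are orientable (Cors.~\ref{co:cube}, \ref{co:orient}).

In Sects.~\ref{se:diff} and~\ref{se:unique} we show that every contour in the two families,
with arbitrary edge lengths, bounds exactly one minimal disk (Thm.~\ref{th:unique}).
Our main result, Thm.~\ref{th:main}, then says that \emph{a minimal disk bounded by a contour has an
embedded extension if and only if the contour is hexagonal, or octagonal with a word not containing~$\lc\la$}.
With unit edges there are $4,11,29,76,\ldots$ such contours for $n=3,4,5,6,\ldots$,
of which $3,5,8,12,\ldots$ are Jordan paths (Cor.~\ref{co:count}).
The number of non-congruent surfaces they generate grows exponentially (Prop.~\ref{pr:distinct}).

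We note the limits of these results. Diagonal edges are not treated.
For contours other than Jordan paths, two copies of the disk may overlap or coincide, and our definition
counts this as a self-intersection. Uniqueness is asserted among disks, branched or not,
and only for the two families.

The lattice $(4\Z)^n$ and the passage to an abelian quotient of $S$ are taken from~\cite{gk}.
Our corner graph is a version of the Whitehead graph of a cyclic word~\cite{wh}.
For $n=3$ uniqueness is classical, because the disks are graphs over a rectangle, but
in higher codimension minimal graphs need not be unique~\cite{lo}.
We work instead with the flat structures of the coordinate differentials, in the spirit of Weber and
Wolf~\cite{ww}, and with Penner's $\lambda$-lengths~\cite{pe}.
For Weierstrass data of periodic surfaces in $\R^4$, without embeddedness, see Shoda~\cite{sh} and
G\"uler and Toda~\cite{gt}; for periodic hypersurfaces see Choe and Hoppe~\cite{ch}.

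\section{Hexagonal and octagonal contours}\label{se:contours}

We write a polygon as the sequence of its edge vectors, starting at the origin.
A \emph{chain} is a sequence $A=(a_1,\ldots,a_\alpha)$ of edges in pairwise different coordinate directions,
and $\bar A:=(-a_\alpha,\ldots,-a_1)$.
Let $A,B,C$ be chains with $\alpha,\beta,\gamma$ edges which together use each direction exactly once.
The edge in direction $j$ has an arbitrary length $l_j>0$.
For $\alpha,\beta,\gamma\ge1$ the \emph{hexagonal contour} is
\[
  A\,B\,C\,\bar A\,\bar B\,\bar C .
\]
For $\alpha,\gamma\ge1$, $\beta\ge0$ and a word $w\in\{\lo,\la,\lc\}^\beta$ the \emph{octagonal contour} is
\[
  A\,B_1\,C\,B_2\,\bar A\,B_3\,\bar C\,B_4 .
\]
Here we choose coordinates such that $B=(l_1e_1,\ldots,l_\beta e_\beta)$.
The chains $B_1,B_3$ consist of edges $\pm l_ke_k$ in the order $k=1,\ldots,\beta$,
and $B_2,B_4$ of such edges in the opposite order. The signs are as follows:
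\[
\begin{array}{c|c|c}
 w_k & \text{sign in } B_1,B_2,B_3,B_4 & x_k/l_k \text{ on } A,C,\bar A,\bar C\\ \hline
 \lo & +,\,-,\,+,\,- & 0,\,1,\,0,\,1\\
 \la & +,\,-,\,-,\,+ & 0,\,1,\,0,\,-1\\
 \lc & +,\,+,\,-,\,- & 0,\,1,\,2,\,1
\end{array}
\]
We use the same names for congruent contours.
Directions with letter $\la$ or $\lc$ are \emph{twisted}. All other directions, in either family, are \emph{plain}.
The contour is an edge loop of a box exactly if all directions are plain.
The Jordan paths $\Gamma_a,\Gamma_b,\Gamma_c$ of \cite[Sect.~9]{gk} are, in this order,
octagonal with $\beta=0$, hexagonal, and octagonal with $w=\lo\cdots\lo$, $\beta\ge1$.

These polygons are simple. To see this take all $l_j=1$, and let $\Pi\colon\R^n\to[0,1]^n$ be the folding map
$\Pi(x)_j:=\operatorname{dist}(x_j,2\Z)$. The folded polygon belongs to the same family and has only plain directions.
It lies in the product of its three arcs $A,B,C$, which is a topological $3$-cube, or a square if $\beta=0$.
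There it is the simple edge loop with directions $123123$, $12321232$, or $1313$.
So $\Gamma$ is simple, and $\Pi$ is injective on it.

\section{The reflection group and the corner graph}\label{se:group}

Let $\Gamma$ be any contour, with edges $L_1,\ldots,L_m$ in cyclic order.
Denote by $j_i$ the direction of $L_i$, by $s_i$ its half-turn, and by $v_i$ the vertex between $L_i$ and~$L_{i+1}$.
We call $\Gamma$ \emph{admissible} if
\[
  x,y\in\Gamma,\quad g\in S,\quad gx=y \qquad\Longrightarrow\qquad x=y\ \text{ and }\ g\in S^0_x .
\]
This says that $\Phi$ is injective on the image of $S\times\partial\Delta$ in~$M$, so it is necessary for embeddedness.
Rescaling the coordinate axes affects neither admissibility nor the injectivity of~$\Phi$.

\subsection{Translations}

\begin{lemma}\label{le:transl}
\ia\ If $\Gamma$ has an edge of length $\ell$ in direction $j$, then $S$ contains the translation by $4\ell e_j$.\\
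\ii\ If $\Gamma$ is admissible and its shortest edge in direction $j$ has length $\ell$,
then all edges in this direction have length $\ell$ or~$2\ell$.
\end{lemma}
\begin{proof}
\ia\ (Compare \cite[Thm.~4.2]{gk}.) Let $L_i$ be the edge. The map $s_{i+1}s_{i-1}$ shifts $x_j$ by $\pm2\ell$,
and acts on each other coordinate trivially or by a reflection. Take its square.

\ii\ Let $L_r$ have direction $j$ and length $\ell'$. The line through $L_r$ is shifted along itself
by $\pm2\ell'$ under $s_{r+1}s_{r-1}$, and by $4\ell$ under the translation in~\ia.
If $4\ell\notin2\ell'\Z$, some element of $S$ shifts it by $t$ with $0<|t|\le\ell'$, and so maps a point of $L_r$
to another one. Hence $2\ell/\ell'\in\Z$, and $\ell'\ge\ell$ gives the claim.
\end{proof}

Call $\Gamma$ \emph{normalized} if its vertices lie in $\Z^n$ and it has an edge of length~$1$ in each direction.
By the lemma every admissible contour can be normalized. For the rest of this section let $\Gamma$ be normalized.
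Then $(4\Z)^n\subset S\subset W$, where $W$ is generated by the reflections in the hyperplanes $\{x_j=t\}$, $t\in\Z$.
The group $W$ is a product of $n$ infinite dihedral groups. It acts freely on the set of open unit cubes,
and its orbits are the fibres of~$\Pi$. In particular:
\begin{equation}\label{eq:initial}
 \text{An initial surface has an embedded extension}\iff\Gamma\text{ is admissible.}
\end{equation}

\subsection{The corner graph}

Let $\mathcal F:=\{1,\ldots,n\}\times\{0,1\}$, the set of facets of the unit cube, and give
the hyperplane $\{x_j=t\}$ the \emph{type} $(j,t\bmod2)\in\mathcal F$.
Sending each reflection to its type identifies $W/(4\Z)^n$ with the $\Z_2$-vector space $V$ of subsets of~$\mathcal F$.
Let $\bar S\subset V$ be the image of~$S$. The half-turn $s_i$ is the product of the reflections in the $n-1$
hyperplanes containing~$L_i$, so its image is the set $E_i$ of their types.

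The set $E_{i+1}$ arises from $E_i$ by exchanging one element: the type of the hyperplane through $v_i$ perpendicular
to $L_{i+1}$ is removed, and that of the hyperplane through $v_i$ perpendicular to $L_i$ is added.
Joining these two types, for each $i$, defines the \emph{corner graph} $\mathcal G$ on the vertex set~$\mathcal F$.
Let $\nu$ be the number of its components.

\begin{proposition}\label{pr:graph}
\ia\ For each component $K$ of $\mathcal G$ the number $n_K:=|E_i\cap K|$ is independent of~$i$.
We have $n_K\ge1$ and $\sum_Kn_K=n-1$.\\
\ii\ Set $\varepsilon:=1$ if some $n_K$ is odd, and $\varepsilon:=0$ otherwise.
Each vertex $v$ of $\Gamma$ has a stabilizer $S_v\subset S$ of order $2^{n-\nu+\varepsilon}$, and its orbit is $v+(2\Z)^n$.
\end{proposition}
\begin{proof}
\ia\ Each exchange takes place within a component.
The two neighbours of a unit edge in direction $j$ lie in hyperplanes of types $(j,0)$ and $(j,1)$,
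so every type belongs to some~$E_i$. Finally, $|E_i|=n-1$.

\ii\ The sums $E_i+E_{i+1}$ are the edges of $\mathcal G$. They span the space $V_0$ of those subsets
which meet each component in an even number of elements. Thus
\begin{equation}\label{eq:Sbar}
  \bar S=V_0\cup(E_i+V_0),
\end{equation}
and $E_i\in V_0$ exactly if $\varepsilon=0$.
Let $P\supset E_i$ be the set of the $n$ types of hyperplanes through $v=v_i$.
The stabilizer $W_v$ maps isomorphically to the space $V_P$ of subsets of~$P$.
Since $(4\Z)^n\subset S$, the subgroup $S_v$ corresponds to $\bar S\cap V_P$.
By \ia\ the set $P$ meets every component. Hence $\dim(V_0\cap V_P)=n-\nu$ and $V_0+V_P=V$.
The first equation and $E_i\in V_P$ give the order of~$S_v$.
The second gives $W=SW_v$, and so $Sv=Wv=v+(2\Z)^n$.
\end{proof}

By \eqref{eq:Sbar} we have $|\bar S|=2^{2n-\nu+\varepsilon}=2^n|S_v|$.
For Jordan paths this recovers the criterion $|\bar S|=2^{n+2}$ of \cite[Thm.~6.1]{gk}.
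It now reads $\nu=n-2+\varepsilon$, and in this form it can be solved.

\section{Classification of admissible contours}\label{se:class}

\begin{theorem}\label{th:admissible}
A contour is admissible if and only if it is hexagonal or octagonal.
In that case, after normalization, $\nu=n-1$ and $n_K=1$ for all~$K$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be admissible and normalized. By Prop.~\ref{pr:graph}\ii\ its vertices are pairwise incongruent
modulo~$2$. So by Lemma~\ref{le:transl} all edges have length~$1$, and $\Pi$ maps $\Gamma$ bijectively to a
Jordan path with the same sets~$E_i$.

\emph{Step 1: $\nu=n-1$.} From $|S_v|=4$ we get $\nu=n-2+\varepsilon$.
Suppose $\varepsilon=0$. Then all $n_K\ge2$, so $2(n-2)\le n-1$, which means $n=3$ and $\nu=1$.
But for $n=3$ the curve $\Pi(\Gamma)$ separates the boundary of the cube into two unions of faces.
Two faces joined in $\mathcal G$ at a corner share the third edge at this corner, which is not part of $\Pi(\Gamma)$.
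So they lie on the same side, and $\nu\ge2$, a contradiction.
Thus $\varepsilon=1$, $\nu=n-1$, and all $n_K=1$.

\emph{Step 2: the path $\Pi(\Gamma)$.}
Define a graph $X$ whose vertices are the components of~$\mathcal G$. For each direction $j$ it has one edge,
from the component of $(j,0)$ to that of $(j,1)$. Its half-edges are thus the elements of~$\mathcal F$.
Reading a step $\pm e_j$ of $\Pi(\Gamma)$ as a forward or backward passage through the edge~$j$
gives a closed walk in~$X$. The walk uses all edges and never backtracks.
So $X$ is connected and all degrees are at least~$2$. As $X$ has $n-1$ vertices and $n$ edges, it has
one vertex of degree~$4$ or two of degree~$3$, and all others have degree~$2$.
Hence $X$ is a subdivided figure eight, theta graph, or dumbbell.
The walk runs through entire arcs of these graphs, and the arcs correspond to chains.

Each $E_i$ contains exactly one half-edge at each vertex of~$X$. This half-edge changes only when the walk passes
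the vertex, and then the half-edge of departure is replaced by that of arrival. Therefore
\emph{the walk leaves each vertex through the half-edge by which it arrived on its previous visit.}
This rule determines the walk.

In the figure eight, each arc of the walk is the reverse of the arc two places earlier, which gives $AC\bar A\bar C$.
In the theta graph it is the reverse of the arc three places earlier, which gives $ABC\bar A\bar B\bar C$.
In the dumbbell, having crossed the bridge $B$, the walk runs once around the loop and returns over the bridge.
After its next crossing in the same sense it runs around this loop backwards. This gives $ABC\bar B\bar AB\bar C\bar B$.
Each of the three sequences closes up in the cube, so the simple path $\Pi(\Gamma)$ runs through it only once.

\emph{Step 3: unfolding.} The edge vectors of $\Gamma$ agree with those of $\Pi(\Gamma)$ up to sign, and they sum to zero.
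If a direction has two edges they are opposite. If it has four, their signs relative to the first
form one of the three rows of the table. So $\Gamma$ is hexagonal or octagonal.

\emph{Converse.} Let $\Gamma$ be hexagonal or octagonal with unit edges.
Then $\Pi(\Gamma)$ is given by one of the above walks in a graph with $n-1$ vertices, and each edge of $\mathcal G$
joins two half-edges at the same vertex. So $\nu\ge n-1$.
By Prop.~\ref{pr:graph} equality holds, all $n_K=1$, and $S_v=S_v^0$ at each vertex.
An element of $W$ fixing an interior point of $L_i$ fixes $L_i$ pointwise, and
in $S^0_{v_i}$ only the identity and $s_i$ do so. As $\Pi$ is injective on $\Gamma$, the contour is admissible.
\end{proof}

Write $\langle x\rangle$ for the integer nearest to~$x$.

\begin{corollary}\label{co:cube}
An initial surface has an embedded extension if and only if its Jordan path has one of the forms
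\[
  AC\bar A\bar C,\qquad ABC\bar A\bar B\bar C,\qquad ABC\bar B\bar AB\bar C\bar B .
\]
Up to symmetry there are exactly $\lfloor n^2/3\rfloor$ such paths.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:initial} and the theorem.
Two of these paths are congruent exactly if their graphs $X$ are isomorphic.
Theta graphs correspond to the $\langle n^2/12\rangle$ partitions of $n$ into three parts.
The other graphs correspond to unordered pairs $\alpha,\gamma\ge1$ with $\alpha+\gamma\le n$,
of which there are $\lfloor n^2/4\rfloor$.
Checking $n^2\equiv0,1,4,9\pmod{12}$ shows that the sum is $\lfloor n^2/3\rfloor$.
\end{proof}

\begin{corollary}\label{co:orient}
Let $\Gamma$ be any contour and suppose $\Sigma$ is embedded. Then $\Sigma$ is $n$-periodic, $\Phi$ is proper,
and $m\le4(n-1)$. If $\Delta$ is orientable, so is~$\Sigma$.
\end{corollary}
\begin{proof}
After normalization $(4\Z)^n\subset S\subset W$, and $m$ is $2n$ or $2n+2\beta$ with $\beta\le n-2$.
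Fix a component $K$, and assign to $g\in S$ the parity of the number of elements of $K$ in its image in~$V$.
This homomorphism is odd on every $s_i$, since $n_K=1$.
Reversing the orientation of $\{g\}\times\Delta$ for all odd $g$ orients~$M$.
\end{proof}

\section{The quadratic differentials of a minimal disk}\label{se:diff}

Let $\D$ be the open unit disk. A \emph{minimal disk} bounded by $\Gamma$ is a continuous map
$f\colon\overline\D\to\R^n$, harmonic and weakly conformal in $\D$, which takes $\partial\D$ homeomorphically to~$\Gamma$.
It exists by Douglas' theorem \cite[Thm.~7.1]{os}. We identify disks which differ by a conformal or
anticonformal change of parameter, and so we may assume that $f$ induces the given orientation of~$\Gamma$.

In this section and the next, $\Gamma$ is hexagonal or octagonal with arbitrary lengths~$l_j$.
The preimages of vertices are the \emph{corners}, and those of edges in direction $j$ are the \emph{$j$-arcs}.
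The open arcs of $\partial\D$ between the $j$-arcs, on which $f_j$ is constant, are the \emph{flat arcs} of~$j$.
Consider the quadratic differentials
\[
  q_j:=(2\,\partial_zf_j\,dz)^2,\qquad q_1+\ldots+q_n=0 .
\]
Since $df_j=\pm\operatorname{Re}\sqrt{q_j}$, they determine $f$, the signs and constants being fixed by~$\Gamma$.
The sign of a quadratic differential along a curve refers to its values on tangent vectors.

\subsection{Poles and zeros}

\begin{lemma}\label{le:q}
\ia\ Each $q_j$ extends meromorphically to the sphere. It has at most simple poles, located at endpoints of $j$-arcs.
Away from these endpoints its zeros have even order.\\
\ii\ We have $q_j>0$ on the open $j$-arcs and $q_j\le0$ on the flat arcs of~$j$.
If $j$ is plain, then $q_j<0$ on the flat arcs.
\end{lemma}
\begin{proof}
By the reflection principle \cite[Lemma~7.3]{os}, $f_j$ extends evenly across open $j$-arcs and,
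up to a constant, oddly across flat arcs. So $q_j\ge0$ and $q_j\le0$ there, respectively, and $q_j$
extends by reflection in $\partial\D$, locally as the square of a holomorphic form.
At a corner take a half-plane coordinate $\zeta^2$ centred there.
As $s_i$ and $s_{i+1}$ commute, reflection extends $f$ from a quadrant to a bounded harmonic map
on a punctured disk in the $\zeta$-plane. The singularity is removable, so the pole of $q_j$ is at most simple.

If $j$ is plain, then $f_j$ attains its maximum or minimum on each flat arc, and Hopf's lemma gives $q_j<0$.
There are at least two plain directions, so on any open $j$-arc $q_j=-\sum_{i\ne j}q_i>0$.
\end{proof}

For a set $I$ of directions let $q_I:=\sum_{j\in I}q_j=-\sum_{j\notin I}q_j$.
It can have a pole only at a corner where exactly one of the two edges has its direction in~$I$.
Suppose there are just four such corners, and $I$ contains a plain direction.
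Then $q_I<0$ on the open $j$-arcs with $j\notin I$, so $q_I\ne0$.
A quadratic differential on the sphere has degree $-4$, and therefore
\begin{equation}\label{eq:four}
 q_I\text{ has simple poles at these four corners, and no zeros.}
\end{equation}
This applies to any set of consecutive directions in $A$, in $C$, or in the chain $B$ of a hexagonal contour.
For an octagonal contour it also applies to the set $I_k$ consisting of the directions of $A$ and of $1,\ldots,k$,
where $0\le k\le\beta$.

Every corner $p$ is a pole of one of these differentials. So the two $q_j$ belonging to the edges at $p$ have
opposite, nonzero residues, and $df\ne0$ at $\zeta=0$. Also $q_j$ has no zeros if $j$ is a direction of~$A$. Hence
\begin{equation}\label{eq:imm}
 \Phi\text{ is a minimal immersion, without branch points.}
\end{equation}
Let $\rho(p)>0$ be the modulus of the two residues at $p$, and for two corners set
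\[
  \lambda(p,p'):=\sqrt{\rho(p)\rho(p')}\;|p-p'| .
\]
A M\"obius change of coordinate $\psi$ divides $\rho(p)$ by $|\psi'(p)|$ and multiplies $|p-p'|$ by
$|\psi'(p)\psi'(p')|^{1/2}$. So $\lambda$ is independent of the coordinate.
It satisfies Ptolemy's relation, since the factors $\rho$ cancel from that relation.

\subsection{Chains}

For $0<y_-<y_+$ and $c>0$ consider the differential
\begin{equation}\label{eq:model}
  q=c\,\Bigl(\frac1{y^2-y_-^2}+\frac1{y_+^2-y^2}\Bigr)\,dy^2 .
\end{equation}
With $\delta:=\log(y_+/y_-)$, the substitution $y=y_-e^s$ gives
\begin{equation}\label{eq:length}
  \int_{y_-}^{y_+}\!\sqrt q=\sqrt c\,J(\delta),\qquad
  J(\delta):=\int_0^\delta\sqrt{\tfrac12\bigl(\coth s+\coth(\delta-s)\bigr)}\,ds .
\end{equation}
Since $x\coth x$ is strictly increasing for $x>0$, so is the function
\begin{equation}\label{eq:J}
 \frac{J(\delta)}{\sqrt\delta}=\int_0^1\sqrt{\tfrac12\bigl(\delta\coth(\delta s)+\delta\coth(\delta-\delta s)\bigr)}\,ds .
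\end{equation}
In particular $J$ is an increasing homeomorphism of $(0,\infty)$.

The next lemma is stated for~$A$. It holds equally for $C$, and for $B$ in the hexagonal case.

\begin{lemma}\label{le:chain}
Let $A$ run from the corner $z_1$ to $z_2$, and $\bar A$ from $z_3$ to~$z_4$.
Write $\lambda_{rs}:=\lambda(z_r,z_s)$.\\
\ia\ These four corners and the edge lengths of $A$ determine $q_j$ for all directions $j$ of~$A$.\\
\ii\ There are $d>0$ and $\omega\in(0,\frac\pi2)$ with
\[
  \lambda_{12}=\lambda_{34}=d\sin\omega,\qquad\lambda_{23}=\lambda_{41}=d\cos\omega,\qquad\lambda_{13}=\lambda_{24}=d .
\]
\iii\ We have $d\sin\omega\cos\omega=\kappa_A(\omega)$, where $\kappa_A\colon(0,\frac\pi2)\to(0,\infty)$
is a continuous, strictly decreasing function which depends only on the edge lengths of~$A$.
\end{lemma}
\begin{proof}
In this proof number the directions of $A$ by $1,\ldots,\alpha$.
Choose an upper half-plane coordinate $y$ in which the four corners are $y_0,y_\alpha,-y_\alpha,-y_0$,
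with $0<y_0<y_\alpha$. It is unique up to a positive factor.
Let $y_0<y_1<\ldots<y_\alpha$ be the corners along~$A$. By \eqref{eq:four},
\[
  q_1+\ldots+q_k=\frac{dy^2}{(y^2-y_0^2)\,P_k(y)}\qquad(1\le k\le\alpha),
\]
where $P_k$ is a real quadratic polynomial with $P_k(y_k)=0$, and $P_\alpha$ is even.
The residues at $\pm y_0$ are those of $q_1$, so $P_k(\pm y_0)=P_\alpha(y_0)=:1/c$ for all~$k$.
Hence $P_k$ is even as well, and $cP_k=(y_k^2-y^2)/(y_k^2-y_0^2)$.
Taking differences shows that $q_k$ has the form \eqref{eq:model} with $y_-=y_{k-1}$ and $y_+=y_k$.
Lemma~\ref{le:q}\ii\ gives $c>0$.
By \eqref{eq:length}, $\delta_k:=\log(y_k/y_{k-1})=J^{-1}(l_k/\sqrt c)$. Thus
\[
  D:=\log(y_\alpha/y_0)=\sum\nolimits_kJ^{-1}\bigl(l_k/\sqrt c\bigr),
\]
and as a function of $c$ the right side is a decreasing homeomorphism of $(0,\infty)$.
So the four corners determine $c$ and all $y_k$, which proves~\ia.

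We have $\rho(\pm y_k)=c/(2y_k)$. The three pairs of numbers in \ii\ are therefore
$c\sinh\frac D2$, $c$, and $c\cosh\frac D2$. This gives \ii\ with $\tan\omega=\sinh\frac D2$, and
\[
  d\sin\omega\cos\omega=c\tanh\frac D2=\frac{\tanh(D/2)}D\,\sum\nolimits_k\frac{l_k^2\,\delta_k}{J(\delta_k)^2}.
\]
As $\omega$ increases, so do $D$ and all~$\delta_k$. Then the first factor decreases, and so does the sum,
by the monotonicity of~\eqref{eq:J}.
\end{proof}

\section{Uniqueness of the minimal disk}\label{se:unique}

\begin{theorem}\label{th:unique}
Every admissible contour bounds exactly one minimal disk.
In particular, the disk has all the symmetries of the contour.
\end{theorem}

By Thm.~\ref{th:admissible} there are two cases.

\subsection{Proof for hexagonal contours}

Let $p_1,\ldots,p_6$ be the corners at which $A,B,C,\bar A,\bar B,\bar C$ begin.
Apply Lemma~\ref{le:chain} to the quadrilaterals $p_1p_2p_4p_5$, $p_2p_3p_5p_6$, $p_3p_4p_6p_1$,
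obtaining angles $\omega_A,\omega_B,\omega_C$. Any two of them share a diagonal, so they have the same~$d$.
Ptolemy's relation for $p_1p_2p_3p_4$ reads
\[
  \cos\omega_C\cos\omega_A=\sin\omega_A\sin\omega_C+\sin\omega_B ,
\]
that is, $\omega_A+\omega_B+\omega_C=\frac\pi2$. With Lemma~\ref{le:chain}\iii\ this yields
\begin{equation}\label{eq:hex}
 \frac{\kappa_B(\omega_B)+\kappa_C(\omega_C)}{\kappa_A(\omega_A)}
 =\frac{\sin2\omega_B+\sin2\omega_C}{\sin(2\omega_B+2\omega_C)}
 =\frac{1+\tan\omega_B\tan\omega_C}{1-\tan\omega_B\tan\omega_C},
\end{equation}
and the same with the letters permuted.

Suppose a second disk has a different triple of angles~$\omega'$. The sums agree, so after permuting the letters
and possibly exchanging the disks we have $\omega'_A>\omega_A$, $\omega'_B\le\omega_B$, $\omega'_C\le\omega_C$.
Then the left side of \eqref{eq:hex} is larger for $\omega'$ than for $\omega$, while the right side is not.
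So the angles are unique. They determine all $\lambda(p_r,p_s)/d$, hence all cross ratios of the six corners,
hence these corners up to an automorphism of~$\D$. Now Lemma~\ref{le:chain}\ia\ determines all~$q_j$. \qed

\subsection{Symmetry in the octagonal case}

Write $z=e^{i\theta}$. After an automorphism of $\D$, the chain $A$ corresponds to an arc $|\theta|\le\theta_0<\frac\pi2$
and $\bar A$ to the opposite arc. By \eqref{eq:four},
\[
  q_{I_k}=d\theta^2/R_k\qquad(0\le k\le\beta),
\]
where $R_k$ is a real trigonometric polynomial of degree~$2$ with four simple zeros on~$\partial\D$.
Of the four arcs between these zeros, it is negative on those containing $C$ and~$\bar C$, and positive on the others.
Define
\[
  \mu_k(\theta):=1,\quad\sin^2\theta,\quad\cos^2\theta\qquad\text{for } w_k=\lo,\ \la,\ \lc,\text{ respectively.}
\]

\begin{lemma}\label{le:symm}
For $1\le k\le\beta$ the difference $R_k-R_{k-1}$ is a positive multiple of~$\mu_k$.
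There are $\theta_0<\ldots<\theta_\beta<\frac\pi2$ and $\kappa_0,\ldots,\kappa_\beta>0$ with
\begin{equation}\label{eq:Rk}
  R_k=(\sin^2\theta_k-\sin^2\theta)/\kappa_k .
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:Rk} holds for $k=0$. Assume it for $k-1$. It suffices to prove the first claim for~$k$:
then $R_k$ is affine in $\sin^2\theta$, positive on $[0,\theta_{k-1}]$, and has four simple zeros, so it satisfies~\eqref{eq:Rk}.

\emph{Step 1: the zeros of $q_k$.}
The difference $N:=R_k-R_{k-1}$ is positive on the four closed $k$-arcs, and
$q_k=-N\,d\theta^2/(R_kR_{k-1})$. The zeros of the polynomial $z^2N$ are those of $q_k$ in the plane,
so they have even order. Hence $N=h^2$ for a real trigonometric polynomial $h$ of degree at most~$1$.
The zeros of $q_k$ are the poles of $\eta:=d\theta/h$.

If $w_k=\lo$, then $h$ has no zero on $\partial\D$ by Lemma~\ref{le:q}\ii.
So $\eta$ has two simple poles, symmetric with respect to~$\partial\D$.
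For the other letters note that $df_k=h\,d\theta/\sqrt{-R_kR_{k-1}}$ along the $k$-arcs, where the root is
continued inside~$\D$. From one $k$-arc to the next the root passes two simple zeros of the radicand and changes sign.
So if two successive edges in direction $k$ have the same sign, $h$ changes sign on the flat arc between them.
By the table, $\eta$ has a simple pole in each of the flat arcs containing $A,\bar A$ if $w_k=\la$,
and in each of those containing $C,\bar C$ if $w_k=\lc$.

Choose a M\"obius coordinate $\zeta$ in which these poles are $0,\infty$, so that $\eta$ is a multiple of $d\zeta/\zeta$.
We arrange that $\partial\D$ is the unit circle if $w_k=\lo$, and the real line otherwise.

\emph{Step 2: the function $T:=R_k/N$ is even in $\zeta$.}
This rational function has degree~$4$, with double poles at $\zeta=0,\infty$, and
\[
  q_k=\frac{\eta^2}{T(1-T)} .
\]
On each $k$-arc $T$ runs from $0$, at the end towards $C$ or $\bar C$, to~$1$.
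So for $t\in[0,1]$ the equation $T=t$ has four simple roots, one on each $k$-arc.
As $t$ increases, roots on successive arcs move in opposite senses along~$\partial\D$.
Since $T$ is a linear combination of $\zeta^{-2},\ldots,\zeta^2$, the product of the roots, their sum,
and the sum of their reciprocals do not depend on~$t$.

Let $w_k=\lo$. Choose continuous arguments $\vartheta_1<\ldots<\vartheta_4<\vartheta_1+2\pi$ of the roots.
After rotating $\zeta$ their sum is $2\pi$, and we write
\[
  (\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4)=(-u+s,\;u+r,\;\pi-u-s,\;\pi+u-r).
\]
Then $4u=\vartheta_2-\vartheta_1+\vartheta_4-\vartheta_3$ lies in $(0,2\pi)$ and is strictly monotone in~$t$.
The sum of the roots is $2i(e^{iu}\sin r+e^{-iu}\sin s)$. As it is constant, there are real constants $a,b$ with
\begin{equation}\label{eq:circ}
  \sin r=\frac a{\cos u}+\frac b{\sin u},\qquad\sin s=\frac a{\cos u}-\frac b{\sin u}.
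\end{equation}

Let $w_k\ne\lo$. Two roots are negative and two positive. After scaling $\zeta$ their product is~$1$, and we write them as
\[
  -e^{u-r}<-e^{-u-s}<e^{-u+s}<e^{u+r}.
\]
The moduli of the outer roots vary in one sense and those of the inner roots in the other.
So $u$ is positive and strictly monotone in~$t$.
The sum of the roots is $2(e^u\sinh r+e^{-u}\sinh s)$, and that of their reciprocals is
$-2(e^{-u}\sinh r+e^u\sinh s)$. Hence there are real constants $a,b$ with
\begin{equation}\label{eq:real}
  \sinh r=\frac a{\cosh u}+\frac b{\sinh u},\qquad\sinh s=\frac a{\cosh u}-\frac b{\sinh u}.
\end{equation}

Now we use that the four edges in direction $k$ have the same length.
Up to a common factor these lengths are $\int_0^1|\dot\zeta/\zeta|\,dt/\sqrt{t(1-t)}$, where $\zeta(t)$ is one of the roots.
Comparing the two roots which involve $r$, and the two which involve $s$, gives in both cases
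\[
  \int_0^1\frac{\dot r\,dt}{\sqrt{t(1-t)}}=\int_0^1\frac{\dot s\,dt}{\sqrt{t(1-t)}}=0 .
\]
So neither $r$ nor $s$ is strictly monotone in~$t$.
However, if $(a,b)\ne(0,0)$, then one of the two right sides in \eqref{eq:circ}, or in \eqref{eq:real},
is strictly monotone in~$u$. This makes $r$ or $s$ injective and thus strictly monotone.
We conclude $a=b=0$. So both sums vanish, which means that $T$ is even.

\emph{Step 3.} The involution $\zeta\mapsto-\zeta$ permutes the roots of $T=1$ without fixing any.
These roots are the zeros $z=\pm e^{\pm i\theta_{k-1}}$ of~$R_{k-1}$.
Their three double transpositions are induced by $z\mapsto-z$, $1/z$, $-1/z$, so the involution is one of these maps.
Its fixed points, the poles of $\eta$, are therefore $z=0,\infty$, or $z=\pm1$, or $z=\pm i$.
Now $R_{k-1}$ is positive at $\pm1$ and on the flat arcs containing $A,\bar A$, and it is
negative at $\pm i$ and on the other two flat arcs.
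By Step~1 the three cases thus occur for $w_k=\lo,\la,\lc$, respectively.
So $h$ is a multiple of $1$, $\sin\theta$, or $\cos\theta$, as claimed.
\end{proof}

\subsection{Proof for octagonal contours}

We first derive the equations satisfied by the $\theta_k$ and~$\kappa_k$.
At the zeros of $R_k$ we have $\rho=\kappa_k/\sin2\theta_k$.
For the chain $A$ this gives $d=2\rho$ and $\omega=\theta_0$ in Lemma~\ref{le:chain}, and similarly for~$C$. Thus
\begin{equation}\label{eq:ends}
  \kappa_0=\kappa_A(\theta_0),\qquad\kappa_\beta=\kappa_C(\tfrac\pi2-\theta_\beta).
\end{equation}
By Lemma~\ref{le:symm}, $R_k$ and $R_{k-1}$ have the same coefficient of $\sin^2\theta$, the same value at $0$,
or the same value at $\frac\pi2$, according as $w_k=\lo,\la,\lc$. In each case
\begin{equation}\label{eq:ck}
  \kappa_{k-1}/\mu_k(\theta_{k-1})=\kappa_k/\mu_k(\theta_k)=:c_k .
\end{equation}
In the three cases substitute $y=\tan\theta$, $1/\cos\theta$, $\sin\theta$. Then for $r=k-1,k$
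\[
  \frac{\kappa_r\,d\theta^2}{\sin^2\theta_r-\sin^2\theta}
  =c_k\Bigl(\frac1{y(\theta_r)^2-y^2}+\frac1{y^2\pm1}\Bigr)dy^2,
\]
with the plus sign for $\lo$ only. Subtracting, we see:
\begin{equation}\label{eq:qk}
  q_k\text{ has the form \eqref{eq:model} with } c=c_k,\ y_-=y(\theta_{k-1}),\ y_+=y(\theta_k).
\end{equation}
Regard $\theta\in(0,\frac\pi2)$ as a function of $\xi:=\log\tan\theta\in\R$.
Then $d\log y=\mu_k\,d\xi$, and \eqref{eq:length} gives
\begin{equation}\label{eq:lk}
  l_k^2=c_k\,J(\delta_k)^2,\qquad\delta_k:=\int_{\xi_{k-1}}^{\xi_k}\mu_k\,d\xi .
\end{equation}

Choose primitives with $\Psi'(\delta)=-J(\delta)^{-2}$, $\Psi_A'(\xi)=-\kappa_A(\theta)$, and
$\Psi_C'(\xi)=\kappa_C(\frac\pi2-\theta)$. On the convex set $\{\xi_0<\ldots<\xi_\beta\}$ define
\[
  \mathcal E:=\Psi_A(\xi_0)+\sum_{k=1}^\beta l_k^2\,\Psi(\delta_k)+\Psi_C(\xi_\beta).
\]
This function depends on $\Gamma$ alone. At the point given by a minimal disk, the $k$-th term of the sum has the
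derivatives $\kappa_{k-1}$ in $\xi_{k-1}$ and $-\kappa_k$ in $\xi_k$, by \eqref{eq:ck} and~\eqref{eq:lk}.
Together with \eqref{eq:ends} this shows that the point is critical.

Every term of $\mathcal E$ is convex. Indeed, $\Psi_A$ and $\Psi_C$ are strictly convex by Lemma~\ref{le:chain}\iii.
The function $\mu_k$ equals $1$ or $(1+e^{\mp2\xi})^{-1}$, so it is log-concave in~$\xi$.
Pr\'ekopa's theorem~\cite{pr} says that integrating out a variable preserves log-concavity.
Applied to $\mu_k$ times the indicator function of $\{\xi_{k-1}<\xi<\xi_k\}$, it shows that $\log\delta_k$ is
concave in $(\xi_{k-1},\xi_k)$. Moreover, $\Psi$ is a decreasing convex function of $\log\delta$, since its
derivative $-\delta/J(\delta)^2$ in this variable is increasing by~\eqref{eq:J}. So $\Psi(\delta_k)$ is convex.

Given two minimal disks, $\mathcal E$ is constant on the segment between their critical points.
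So each term is affine there, and the strict convexity of $\Psi_A$ shows that the disks have the same~$\theta_0$.
Now \eqref{eq:ends} determines $\kappa_0$, and \eqref{eq:ck}, \eqref{eq:lk} determine
$c_k,\delta_k,\theta_k,\kappa_k$ successively for $k=1,\ldots,\beta$.
By \eqref{eq:qk} and Lemma~\ref{le:chain}\ia\ all $q_j$ agree. This completes the proof of Thm.~\ref{th:unique}. \qed

\section{Embedded minimal surfaces}\label{se:min}

\begin{theorem}\label{th:main}
Let $f$ be a minimal disk bounded by a contour $\Gamma\subset\R^n$, $n\ge3$.
Its extension $\Sigma$ is embedded if and only if\\
$\bullet$ $\Gamma$ is hexagonal, or\\
$\bullet$ $\Gamma$ is octagonal and $w_kw_{k+1}\ne\lc\la$ for all $1\le k<\beta$.\\
In these cases $f$ is the only minimal disk bounded by $\Gamma$, and $\Sigma$ is a properly embedded,
orientable, $n$-periodic minimal surface without branch points.
\end{theorem}
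\begin{proof}
By Thm.~\ref{th:admissible} we may assume that $\Gamma$ is hexagonal or octagonal.
In view of Thm.~\ref{th:unique}, Cor.~\ref{co:orient} and \eqref{eq:imm}, it remains to decide when $\Phi$ is injective.
We measure each $x_j$ in units of $l_j$, with signs such that the plain coordinates range over $[0,1]$.
By the maximum principle $f_j(\D)$ is $(0,1)$ if $j$ is plain, $(-1,1)$ if $w_j=\la$, and $(0,2)$ if $w_j=\lc$.

Take a direction $i$ of $A$ and a direction $j$ of~$C$. The harmonic map $(f_i,f_j)$ takes $\partial\D$
weakly monotonically once around a square. By the Rad\'o--Kneser--Choquet theorem \cite[Ch.~3]{du} it is
injective on~$\D$, as in \cite[Prop.~10.1]{gk}. So in the hexagonal case $f$ is an initial surface,
and \eqref{eq:initial} applies.

Let $\Gamma$ be octagonal with no $\lc\la$ in $w$, and suppose $gf(z)=f(z')$ with $g\in S$.
Points of $\Gamma$ have at most one non-integer coordinate, points of $f(\D)$ have at least two, and $W$ preserves this number.
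So $z,z'$ lie both in $\partial\D$ or both in~$\D$. Admissibility settles the first case.
In the second, $g$ acts trivially on each plain coordinate, since it maps a point of $(0,1)$ into $(0,1)$.
Hence $z=z'$, and $g$ is a product of reflections in integer hyperplanes through~$f(z)$.
Its image $Y\in\bar S$ thus satisfies
\[
  Y\subset\{(k,0)\mid w_k=\la\}\cup\{(k,1)\mid w_k=\lc\}.
\]
As $|Y|\le\beta\le n-2$, the set $Y$ misses one of the $n-1$ components of~$\mathcal G$.
All $n_K$ equal $1$, so \eqref{eq:Sbar} shows that $Y$ meets every component evenly.
By the proof of Thm.~\ref{th:admissible}, the components containing types $(k,\cdot)$ with $k\le\beta$ are the vertices
along the bridge of the dumbbell. The two end vertices contain one such type each, and the others are the
sets $\{(k,1),(k+1,0)\}$. So $Y$ is a union of the latter sets, each of which requires $w_kw_{k+1}=\lc\la$.
Therefore $Y$ is empty and $g$ is the identity.

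Conversely, let $w_kw_{k+1}=\lc\la$. The differential \eqref{eq:model} is negative on the positive real axis
outside $[y_-,y_+]$. On the radius from $0$ to $z=i$ we have $\sin\theta\ge1$, so $q_k\le0$ there by~\eqref{eq:qk}.
Hence $f_k(0)=f_k(i)=1$, as $f(i)$ lies on~$C$.
On the radius from $0$ to $z=1$ we have $0<1/\cos\theta\le1$, and in the same way $f_{k+1}(0)=f_{k+1}(1)=0$.
The half-turns about the edges of $B_1$ in the directions $k$ and $k+1$ have the product
$(x_k,x_{k+1})\mapsto(2-x_k,-x_{k+1})$, which leaves the other coordinates unchanged.
This element of $S$ fixes $f(0)$, so $\Phi$ is not injective.
\end{proof}

Let $F_1=F_2=1$, $F_3=2,\ldots$ be the Fibonacci numbers.

\begin{corollary}\label{co:count}
Up to congruence, the number of contours in $\R^n$ with unit edges whose minimal disk has an embedded extension is
\[
  \tfrac12(F_{2n}+F_n)-\lceil n/2\rceil+\langle n^2/12\rangle .
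\]
\end{corollary}
\begin{proof}
The last term counts the hexagonal contours.
For an octagonal contour the graph $X$ determines the pairs $\{A,\bar A\}$ and $\{C,\bar C\}$ up to exchange,
and a twisted direction $k$ has the letter $\la$ exactly if $x_k$ agrees on $A$ and~$\bar A$.
So congruence classes correspond to triples $(\alpha,w,\gamma)$ modulo the involution
$(\alpha,w,\gamma)\mapsto(\gamma,w^*,\alpha)$, where $w^*$ is $w$ reversed, with $\la$ and $\lc$ exchanged.

The number $u_\beta$ of words of length $\beta$ without $\lc\la$ satisfies $u_0=1$, $u_1=3$, and
$u_\beta=3u_{\beta-1}-u_{\beta-2}$. So $u_\beta=F_{2\beta+2}$, and the number of triples is
$\sum_{\beta=0}^{n-2}(n-1-\beta)F_{2\beta+2}=F_{2n}-n$.
Among these words, those with $w=w^*$ have the form $v\lo v^*$, or $vv^*$ with $v$ not ending in~$\lc$.
For either parity of $\beta$ there are $F_{\beta+1}$ of them.
Summing over $\beta=n-2,n-4,\ldots$ gives $F_n$ fixed triples for even $n$, and $F_n-1$ for odd~$n$.
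The number of classes is half the sum of the two counts.
\end{proof}

Different contours can generate the same surface if the disk contains a straight segment.
This does not happen when there are enough plain directions.

\begin{proposition}\label{pr:distinct}
Suppose two of the contours listed in Thm.~\ref{th:main} have at least six plain directions each.
If they generate congruent minimal surfaces, then they are congruent.
\end{proposition}
\begin{proof}
For such a contour we show that every line in $\Sigma$ lies in $S\Gamma$, which is itself a union of lines.
Then $\Sigma$ determines its decomposition into copies of the disk, and the claim follows.

The translations of $\Sigma$ form a closed group. It is discrete, since a minimal surface invariant under
a line of translations is a plane. So it is a lattice of rank~$n$.
Let $\Sigma$ contain a line with unit direction~$u$. The half-turn about it is a symmetry of~$\Sigma$.
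Its product with a half-turn in direction $j$ has a linear part of trace $n-4+4u_j^2$.
This linear part preserves the lattice, so $4u_j^2\in\Z$. Thus $u$ has at most four nonzero components,
and two plain coordinates are constant along the line.
If the line is not contained in $S\Gamma$, we may assume that it meets $f(\D)$.
Then these two coordinates are not integers, in the units~$l_j$, and so the line misses~$\Gamma$.
But $f(\D)$ is a bounded open subset of $\Sigma$ with boundary $\Gamma$, a contradiction.
\end{proof}

For $n\ge7$ the octagonal contours with unit edges and $\alpha=\gamma=3$ therefore generate at least
$\frac12F_{2n-10}$ pairwise non-congruent embedded $n$-periodic minimal surfaces.
This number grows like $\bigl(\frac{3+\sqrt5}2\bigr)^n$.
Only the surface with $w=\lo\cdots\lo$ can be generated by a minimal disk bounded by an edge loop of a box.

\begin{thebibliography}{99}

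\bibitem{ch} J.~Choe, J.~Hoppe: \emph{Higher dimensional Schwarz's surfaces and Scherk's surfaces}.
Calc. Var. Partial Differential Equations 57 (2018), Art.~107.

\bibitem{du} P.~Duren: \emph{Harmonic mappings in the plane}. Cambridge University Press, 2004.

\bibitem{fk} W.~Fischer, E.~Koch: \emph{Spanning minimal surfaces}.
Phil. Trans. R. Soc. Lond. A 354 (1996), 2105--2142.

\bibitem{gk} K.~Grosse-Brauckmann, S.~K\"ursten: \emph{Construction of embedded periodic surfaces in $\R^n$}.
arXiv:1707.09176 (2017).

\bibitem{gt} E.~G\"uler, M.~Toda: \emph{Schwarz-type null curves in $\mathbb C^4$: symmetry and period reduction}.
arXiv:2609.05509 (2026).

\bibitem{lo} H.~B.~Lawson, R.~Osserman: \emph{Non-existence, non-uniqueness and irregularity of solutions to the
minimal surface system}. Acta Math. 139 (1977), 1--17.

\bibitem{os} R.~Osserman: \emph{A survey of minimal surfaces}. Dover, 1986.

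\bibitem{pe} R.~C.~Penner: \emph{The decorated Teichm\"uller space of punctured surfaces}.
Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{pr} A.~Pr\'ekopa: \emph{On logarithmic concave measures and functions}.
Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{sh} T.~Shoda: \emph{Trigonal minimal surfaces in flat tori}. arXiv:math/0703622 (2007).

\bibitem{ww} M.~Weber, M.~Wolf: \emph{Teichm\"uller theory and handle addition for minimal surfaces}.
Ann. of Math. 156 (2002), 713--795.

\bibitem{wh} J.~H.~C.~Whitehead: \emph{On certain sets of elements in a free group}.
Proc. London Math. Soc. 41 (1936), 48--56.

\end{thebibliography}

\end{document}
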